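# The invariance principle for linear processes: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a stationary linear process with i.i.d. innovations whose normalized partial sums converge in finite-dimensional distributions. We give a necessary and sufficient condition for functional convergence in the uniform topology and in each of Skorokhod's four topologies. No moment, tail, summability or regularity assumption is made. The criterion also holds for every stationary infinitely divisible sequence. It gives the exact conditions in the theorems of Davydov and of Avram and Taqqu. The method also settles a conjecture of Barbe and McCormick and characterizes path regularity of self-similar symmetric stable processes with stationary increments.

## 1. Introduction

### 1.1 The problem and previous results

Let $\xi,\xi_i$ be i.i.d. and nondegenerate. Let $X_k=\sum_{j\in\mathbb Z}c_j\xi_{k-j}$, where both halves of the series converge a.s. Put $S_k=X_1+\dots+X_k$ and
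$$Z_n(t)=\frac{S_{\lfloor nt\rfloor}-\lfloor nt\rfloor b_n}{B_n},\qquad 0\le t\le1 .$$
Convergence of the finite-dimensional distributions (f.d.d.) of $Z_n$ is decided by the classical theory of triangular arrays. The problem is to decide when $Z_n$ converges as a process. The best results I know are the following.

**Finite variance.** Suppose $(\operatorname{Var}S_n)^{1/2}$ is regularly varying of index $H$. Davydov [Da] proved convergence to fractional Brownian motion under moment conditions. Two moments suffice if $H>1/2$ [KS], and $q>1/H$ moments suffice if $H\le1/2$ [DMP]. The exponent $1/H$ cannot be lowered for fractional filters [JN]. At $H=1/2$, two moments do not always suffice [WW, MP].

**Stable innovations.** Finite-dimensional limits go back to [As, KM]. For absolutely summable coefficients:

- Avram and Taqqu [AT] showed that $J_1$ convergence fails for finite filters with at least two nonzero coefficients.
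- $M_1$ convergence for nonnegative coefficients is due to [AT] and Louhichi and Rio [LR].
- The $M_2$ theorem conjectured in [AT] was proved by Basrak and Krizmanić [BK]; see also [Kr].
- Balan, Jakubowski and Louhichi [BJL] characterized f.d.d. convergence and obtained convergence in the weaker $S$ topology.

**Nonstationary processes.** Barbe and McCormick [BM1] treated FARIMA-type processes and identified the lack of a maximal inequality as the main obstacle. They left the boundary case $\gamma=1$ as a conjecture.

To my knowledge, no necessary and sufficient condition for general filters was known, even with finite variance.

### 1.2 The main theorem

For a càdlàg $x$ on $[0,1]$ and $I=[a,b]$, write $\|x\|=\sup|x|$, $x(I)=x(b)-x(a)$ and $\operatorname{osc}_Ix=\sup_{s,t\in I}|x(t)-x(s)|$. Define $d_U(x,I)=\operatorname{osc}_Ix$ and
$$d_{J_1}(x,I)=\sup_{a\le s\le t\le u\le b}\operatorname{dist}\big(x(t),\{x(s),x(u)\}\big).$$
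Define $d_{M_1}$ by replacing the pair $\{x(s),x(u)\}$ with the segment joining these points. Define $d_{J_2}$ and $d_{M_2}$ from $d_{J_1}$ and $d_{M_1}$ by fixing $s=a$ and $u=b$.

Let $\mathcal I_m$ consist of the intervals $[(k-1)/m,k/m]$, $1\le k\le m$, and put
$$w_\tau(x,m)=\max_{I\in\mathcal I_m}d_\tau(x,I).$$
Convergence in $U$ means $J_1$ convergence to a continuous process. We abbreviate $\operatorname{Lim}=\limsup_{m\to\infty}\limsup_{n\to\infty}$.

For a linear process put
$$h_{k,i}=c_{1-i}+\dots+c_{k-i},\qquad f_{n,i}(t)=h_{\lfloor nt\rfloor,i}/B_n,\qquad \nu_n=\sum_i\mathcal L(\xi f_{n,i}).$$
Thus $f_{n,i}$ is the response of $Z_n$ to a unit shock at time $i$. For a stationary infinitely divisible sequence $(X_k)$, let $\nu_n$ be the Lévy measure of $Z_n$.

**Theorem 1.** *Let $(X_k)$ be a linear process or a stationary infinitely divisible sequence. Suppose $B_n>0$ is regularly varying of positive index and $Z_n\to Z$ in f.d.d.*

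*(a) The sequence $\|Z_n\|$ is tight if and only if*
$$\lim_{x\to\infty}\limsup_n\nu_n(\|y\|>x)=0.\tag{B}$$

*(b) Let $Z$ be càdlàg and $\tau\in\{U,J_1,J_2,M_1,M_2\}$. Then $Z_n\Rightarrow Z$ in $\tau$ if and only if*
$$\operatorname{Lim}\ \nu_n\big(w_\tau(y,m)>\varepsilon\big)=0\quad\text{for all }\varepsilon>0.\tag{C}$$

Regular variation of $B_n$ is automatic for a nondegenerate càdlàg limit, by Lamperti's theorem [La] applied after symmetrization.

For a linear process, (C) reads
$$\operatorname{Lim}\sum_iP\big(|\xi|\,w_\tau(f_{n,i},m)>\varepsilon\big)=0 .$$
So the invariance principle fails only when a single shock makes it fail. If $P(|\xi|>x)\asymp x^{-\alpha}$, the condition is deterministic: $\operatorname{Lim}\sum_iw_\tau(f_{n,i},m)^\alpha=0$.

### 1.3 Explicit consequences

**Theorem 2 (finite variance).** *Let $E\xi=0$, $E\xi^2=1$, and let $\sigma_n=(\operatorname{Var}S_n)^{1/2}$ be regularly varying of index $H\in(0,1]$. Put $F_{n,i}=\max_{k\le n}|h_{k,i}|$.*

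1. *$S_{\lfloor n\cdot\rfloor}/\sigma_n$ converges in $U$ to fractional Brownian motion if and only if $\sum_iP(|\xi|F_{n,i}>\varepsilon\sigma_n)\to0$ for all $\varepsilon>0$.*
2. *If $H<1/2$, then for every filter this holds if and only if $nP(|\xi|>\sigma_n)\to0$.*
3. *For a given filter, it holds for every centered law of variance one if and only if $\sup_{n\ge1,\lambda>0}\lambda^2\,\#\{i:F_{n,i}>\lambda\sigma_n\}<\infty$.*

In the next two theorems, $\xi$ is in the domain of attraction of an $\alpha$-stable law, $0<\alpha<2$, and $nP(|\xi|>a_n)\to1$. The constants $\mu_n$ are such that $L_n(t)=a_n^{-1}\sum_{1\le i\le nt}(\xi_i-\mu_n)$ converges to a stable Lévy process $L$.

**Theorem 3 (the Avram–Taqqu problem).** *Assume $E\xi=0$ if $\alpha>1$, assume $\xi$ symmetric if $\alpha=1$, and take $\mu_n=0$. Suppose both halves of $\sum c_j$ converge, possibly conditionally, with total $A\ne0$. Put $g_k=\sum_{j\le k}c_j$, and let $o_{n,k}$ be the oscillation of $g$ on $[kn,(k+1)n]$. Then $S_{\lfloor n\cdot\rfloor}/a_n\Rightarrow AL$ in $\tau$ if and only if*
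$$n\sum_{k\ne0,-1}P(|\xi|\,o_{n,k}>a_n)\to0\tag{T}$$
*and the corresponding condition below holds.*

| $\tau$ | Condition |
|---|---|
| $J_1$ | exactly one $c_j$ is nonzero |
| $J_2$ | every $g_k$ equals $0$ or $A$ |
| $M_1$ | $g$ is monotone |
| $M_2$ | every $g_k$ lies between $0$ and $A$ |

By Potter's bounds, (T) holds in the classical setting where $\sum|c_j|^\beta<\infty$ for some $\beta<\alpha$, $\beta\le1$. Section 6 shows that it can fail even when the f.d.d. converge.

For the nonstationary model of [BM1], put $T_k=\sum_{i=1}^kg_{k-i}(\xi_i-\mu_n)$ for $k\le n$, with $g_j=0$ for $j<0$. In the boundary case, their regularity assumption is $g_{n+1}/g_n=1+o(1/n)$. They conjectured $M_1$ convergence if $\liminf g_n>0$, and point process convergence if $g_n\to0$.

**Theorem 4 (the Barbe–McCormick conjecture).** *Let $g_n>0$ ultimately and $g_{n+1}/g_n=1+o(1/n)$.*

1. *$T_{\lfloor n\cdot\rfloor}/(g_na_n)\Rightarrow L$ in $M_1$ if and only if $\max_{-1\le i\le j\le n}(g_i-g_j)=o(g_n)$.*
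2. *If $g_n\to0$, then $\sum_{k\le n}\delta_{(k/n,T_k/a_n)}\Rightarrow\sum_p\sum_{j\ge0}\delta_{(t_p,g_jx_p)}$ on $[0,1]\times(\mathbb R\setminus\{0\})$, where $(t_p,x_p)$ are the jumps of $L$.*

So the second half of the conjecture is true. The first half is true when $g_n$ ultimately increases to infinity. For bounded $g$ it is true only when $0\le g_0\le g_1\le\cdots$.

**Theorem 5 (sample paths).** *Let $Z(t)=\int f_t\,dM$, $t\ge0$, be symmetric $\alpha$-stable with control measure $\mu$, where $0<\alpha<2$. Suppose $Z$ has stationary increments and is self-similar of index $H>0$. Let $Q$ be the dyadic rationals in $[0,1]$.*

*Then $Z$ has a bounded version on $[0,1]$ if and only if $\int\sup_{t\in Q}|f_t|^\alpha d\mu<\infty$. It has a continuous (respectively càdlàg) version if and only if, in addition, $(f_t(s))_{t\in Q}$ extends to a continuous (respectively càdlàg) function for $\mu$-a.e. $s$.*

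Necessity, and sufficiency for $\alpha<1$, are known [Ro; ST, Ch. 10]. For $\alpha\ge1$, sufficiency fails for general stable processes, even for stochastic convolutions [KMR].

### 1.4 Method

As in [BM1], we separate large shocks from the rest. The rest is controlled by chaining with adaptive truncation, a technique from [Ba, Os, AGOZ, AGZ]. Those papers assume a bracketing condition.

The new point is that bracketing need not be assumed here. By stationarity, a window of length $k$ inside $[0,n]$ is a copy of the whole problem at size $k$. A necessary condition, read at all smaller sizes, is therefore the bracketing bound that gives sufficiency.

## 2. Three tools

Put $\psi(x)=x^2\wedge1$. A prime denotes an independent copy. The definitions give
$$d_\tau(x+y,I)\le d_\tau(x,I)+\operatorname{osc}_Iy,\tag1$$
$$\operatorname{osc}_Ix\le|x(I)|+2d_\tau(x,I),\qquad \|x\|\le\max_k|x(k/m)|+w_\tau(x,m).\tag2$$

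**Lemma 6.** *Let $Z_n\to Z$ in f.d.d., with $Z$ càdlàg and stochastically continuous. Then $Z_n\Rightarrow Z$ in $\tau$ if and only if $\operatorname{Lim}P(w_\tau(Z_n,m)>\varepsilon)=0$ for all $\varepsilon>0$.*

*Proof.* For $U,J_1,M_1$, the classical criterion is the same statement with $\sup_{|I|\le1/m}d_\tau(x,I)$ in place of $w_\tau$ [Sk; Bi, §15; Wh, §12.12]. The two forms are equivalent, because an interval shorter than $1/(m(m+1))$ lies in a member of $\mathcal I_m\cup\mathcal I_{m+1}$.

The topologies $J_2$ and $M_2$ are given by the Hausdorff distance between closed graphs and between completed graphs, respectively [Wh]. In either metric, $x$ is within $1/m+w_\tau(x,m)$ of $\pi_mx=x(\lfloor m\cdot\rfloor/m)$. Also $\pi_mZ_n\Rightarrow\pi_mZ$, and $w_\tau(Z,m)\to0$ a.s. This proves sufficiency.

Conversely, suppose $x_n\to x$ and $x$ is continuous at the points $k/m$. Then $x_n(k/m)\to x(k/m)$, and all limit points of the graphs of $x_n$ lie in the closed, respectively completed, graph of $x$. Hence $w_\tau(\cdot,m)$ is upper semicontinuous at $x$. Necessity follows from the portmanteau theorem. ∎

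The next lemma is in the spirit of Lévy's inequality and of [Ro].

**Lemma 7 (one shock).** *Let $Z=\sum_iY_i-z$, with independent random vectors $Y_i$ and deterministic $z$. Put $\Pi=\sum_i\mathcal L(Y_i)$. Let $\mathcal A,\mathcal B$ be Borel sets such that, for all $i$ and all $y\in\mathcal A$,*
$$P(Y_i\in\mathcal A)\le\tfrac14,\qquad P\big(y+(Z-Y_i)\in\mathcal B\big)\ge\tfrac34 .$$
*Then $P(Z\in\mathcal B)\ge\frac14\min(\Pi(\mathcal A),\frac14)$.*

*Proof.* Put $p_i=P(Y_i\in\mathcal A)$. Choose an index set $F$ with $\min(\Pi(\mathcal A),\frac14)\le\sum_Fp_i\le\frac12$. The events
$$E_i=\{Z\in\mathcal B,\ Y_i\in\mathcal A,\ Y_j\notin\mathcal A\text{ for all }j\in F\setminus\{i\}\},\qquad i\in F,$$
are disjoint. Conditioning on $Y_i$ gives $P(E_i)\ge p_i(\frac34-\frac12)$. ∎

Write $\mathcal D_j=\mathcal I_{2^j}$. In the next statement, functions are defined on the grid $2^{-r}\mathbb Z\cap[0,1]$.

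**Proposition 8 (maximal inequality).** *Let $W=\sum_iW_i$, where either*

- *the $W_i$ are independent and symmetric, the series converges a.s., and $\Pi=\sum_i\mathcal L(W_i)$; or*
- *the $W_i$ are the points of a Poisson process with finite symmetric intensity $\Pi$.*

*Let $0\le\ell<r$ and $u_\ell\ge\dots\ge u_r>0$. Suppose $\|y\|\le u_\ell/2$ for $\Pi$-a.e. $y$. Suppose also that for $\ell<j\le r$ and $I\in\mathcal D_j$,*
$$\Pi(\operatorname{osc}_Iy>u_j)\le K,\qquad\int\psi\big(y(I)/u_j\big)\,d\Pi\le K .$$
*Then*
$$E\max_{I\in\mathcal D_\ell}\operatorname{osc}_IW\le12\sum_{j=\ell+1}^r(K+j)u_{j-1}.$$

*Proof.* By Fatou's lemma we may assume the sum is finite. In both cases, for bounded $\phi$,
$$E\exp\sum_i\phi(W_i)\le\exp\int(e^\phi-1)\,d\Pi.\tag3$$
For $I\in\mathcal D_j$ with $j>\ell$, let $\chi_I(y)$ be the indicator that $\operatorname{osc}_{I'}y\le u_{j'}$ whenever $I\subset I'\in\mathcal D_{j'}$ and $\ell\le j'<j$. Put
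$$V_I=\sum_iW_i(I)\chi_I(W_i),\qquad N_I=\#\{i:\operatorname{osc}_IW_i>u_j\},$$
$$\Sigma=\sum_{j=\ell+1}^r\Big(\max_{I\in\mathcal D_j}|V_I|+u_{j-1}\max_{I\in\mathcal D_j}N_I\Big).$$
The function $y(I)\chi_I(y)/u_{j-1}$ is odd, and its square is at most $\psi(y(I)/u_j)$. Since $\cosh x-1\le x^2$ on $[-1,1]$, (3) gives $Ee^{\pm V_I/u_{j-1}}\le e^K$ and $Ee^{N_I}\le e^{2K}$. By Jensen's inequality,
$$E\max_{\mathcal D_j}|V_I|\le u_{j-1}\big(K+(j+1)\log2\big),\qquad E\max_{\mathcal D_j}N_I\le2K+j\log2 .$$
Hence $E\Sigma\le3\sum_j(K+j)u_{j-1}$.

Fix a grid point $t<1$. Put $t_j=2^{-j}\lfloor2^jt\rfloor$ and $I_j=[t_j,t_j+2^{-j}]$. Each link $[t_{j-1},t_j]$ is either a point, which we ignore, or the left half of $I_{j-1}$.

For each $i$, let $q$ be the first $j>\ell$ with $\operatorname{osc}_{I_j}W_i>u_j$, and let $q=r$ if there is none. The indicator $\chi$ keeps exactly the links with $j\le q$. Therefore
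$$W_i(t)-W_i(t_\ell)=\sum_{j>\ell}W_i([t_{j-1},t_j])\,\chi_{[t_{j-1},t_j]}(W_i)+\big(W_i(t)-W_i(t_q)\big).$$
If the last term is nonzero, then $i$ is counted in $N_{I_q}$, and the term has absolute value at most $\operatorname{osc}_{I_{q-1}}W_i\le u_{q-1}$. Summing over $i$ gives $|W(t)-W(t_\ell)|\le\Sigma$.

Finally, for $I\in\mathcal D_\ell$, the increment $W(I)$ is the sum of two variables $V_{I'}$ with $I'\in\mathcal D_{\ell+1}$. So $|W(I)|\le2\Sigma$, and $\operatorname{osc}_IW\le4\Sigma$. ∎

## 3. Triangular arrays

In this section $Z_n=\sum_iY_{n,i}-z_n$, with independent $Y_{n,i}$ and deterministic $z_n$. All paths vanish at $0$ and are constant on each $[k/n,(k+1)/n)$. Put $\Pi_n=\sum_i\mathcal L(Y_{n,i})$, and read (B) and (C) with $\Pi_n$ in place of $\nu_n$. Consider three hypotheses.

**(H1)** $Z_n\to Z$ in f.d.d., and $Z_n(I_n)\to0$ in probability whenever $|I_n|\to0$.

**(H2)** $\sup_iP(\|Y_{n,i}\|>\varepsilon)\to0$ for all $\varepsilon>0$.

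**(H3)** There are $K\ge1$ and $\theta>0$ such that, for large $n$ and all dyadic intervals $I$ with $|I|\ge1/(2n)$,
$$\Pi_n\big(\operatorname{osc}_Iy>K|I|^\theta\big)\le K,\qquad\int\psi\big(y(I)/|I|^\theta\big)\,d\Pi_n\le K .$$

By a diagonal argument, the second part of (H1) is equivalent to $\operatorname{Lim}\sup_{|I|\le1/m}P(|Z_n(I)|>\varepsilon)=0$ for all $\varepsilon>0$. We pass freely between such forms. In particular, $Z$ is stochastically continuous.

**Proposition 9.** *Assume (H1) and (H2). Then (B) is necessary for tightness of $\|Z_n\|$. If $Z$ is càdlàg, (C) is necessary for $Z_n\Rightarrow Z$ in $\tau$. Under (H3), these conditions are also sufficient.*

*Proof.* We apply Lemma 7 several times. Each time, (H2) gives its first hypothesis and shows that $Z_n-Y_{n,i}$ is uniformly close to $Z_n$ in probability.

**Step 1: necessity.** For (B), take $\mathcal A=\{\|y\|>3x\}$ and $\mathcal B=\{\|y\|>x\}$ with $x$ large.

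For (C), Lemma 6, (H1) and (2) give
$$\operatorname{Lim}\ \sup_i\max_{I\in\mathcal I_m}P\big(\operatorname{osc}_I(Z_n-Y_{n,i})>2\varepsilon\big)=0 .$$
Take $\mathcal A=\{w_\tau(y,m)>3\varepsilon\}$ and $\mathcal B=\{w_\tau(y,m)>\varepsilon\}$. Given $y\in\mathcal A$, choose $I\in\mathcal I_m$ with $d_\tau(y,I)>3\varepsilon$. By (1), $y+(Z_n-Y_{n,i})\in\mathcal B$ whenever $\operatorname{osc}_I(Z_n-Y_{n,i})\le2\varepsilon$. Lemmas 6 and 7 now give (C).

Taking instead $\mathcal A=\{|y(I_n)|>\varepsilon\}$ and $\mathcal B=\{|y(I_n)|>\varepsilon/2\}$, we obtain from (H1) and (H2) alone that
$$\Pi_n(|y(I_n)|>\varepsilon)\to0\quad\text{whenever }|I_n|\to0.\tag4$$

**Step 2: small shocks.** Assume (H3) from now on. Put $u_j=2K2^{-j\theta}$, fix $\ell\ge0$, and define
$$\Lambda_n=\sum_iY_{n,i}\mathbf 1\{\|Y_{n,i}\|>u_\ell/4\},\qquad R_n=Z_n-\Lambda_n .$$
Let $N_n$ be the number of nonzero terms of $\Lambda_n$. Suppose for now that
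$$\limsup_nEN_n=\limsup_n\Pi_n(\|y\|>u_\ell/4)<\infty.\tag5$$
The process $R_n-R_n'$ is a sum of independent symmetric terms of norm at most $u_\ell/2$. Since $\psi(x-y)\le2\psi(x)+2\psi(y)$, they satisfy the hypotheses of Proposition 8 with $r=\lceil\log_2n\rceil$ and constant $4K$. The grid has mesh at most $1/n$, so restricting to it does not change oscillations on dyadic intervals. Thus, for large $n$,
$$E\,w_U(R_n-R_n',2^\ell)\le\rho_\ell:=12\sum_{j>\ell}(4K+j)u_{j-1},\tag6$$
and $\rho_\ell\to0$ as $\ell\to\infty$.

By (4) and (5), $\Lambda_n(I_n)\to0$ in probability when $|I_n|\to0$. By (H1), the same holds for $R_n$. So, for large $m$ and then large $n$, we have $P(|R_n'(I)|\le\eta)\ge\frac12$ for all $|I|\le1/m$. Conditioning on $R_n$ gives
$$P(w_U(R_n,m)>2\eta)\le2P(w_U(R_n-R_n',m)>\eta).$$
Since $w_U(x,m)\le2w_U(x,2^\ell)$ for $m\ge2^\ell$, we conclude that
$$\operatorname{Lim}P(w_U(R_n,m)>2\eta)\le4\rho_\ell/\eta.\tag7$$

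**Step 3: sufficiency of (B).** Take $\ell=0$ and enlarge $K$ until (5) holds. By (B), $\max_i\|Y_{n,i}\|$ is tight. So is $N_n$, and hence so is $\|\Lambda_n\|$.

By (H1), the variables $Z_n(t)$ are tight uniformly in $t$, so the variables $R_n(t)$ are too. The conditioning argument of Step 2 and (6) give $P(\|R_n\|>2x)\le2\rho_0/x$ for large $x$ and $n$. Hence $\|Z_n\|$ is tight.

**Step 4: large increments do not coincide.** Assume (C) and that $Z$ is càdlàg. By (2),
$$\Pi_n(\|y\|>2\varepsilon)\le\Pi_n(w_\tau(y,2^j)>\varepsilon)+\sum_{I\in\mathcal D_j}\Pi_n(|y(I)|>2^{-j}\varepsilon).$$
Fixing a large $j$ and using (C) and (H3), we see that $\limsup_n\Pi_n(\|y\|>\varepsilon)<\infty$ for all $\varepsilon>0$. In particular, (5) holds for every $\ell$.

Put $\kappa_m(x,\eta)=\#\{I\in\mathcal I_m:|x(I)|>\eta\}$. Since $Z$ is càdlàg, $\sup_m\kappa_m(Z,\eta/2)<\infty$ a.s. Given $0<\delta<1/16$, there is therefore an integer $q$ such that
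$$\limsup_nP(\kappa_m(Z_n,\eta)>q)\le\delta\quad\text{for every }m.$$
If $\kappa_m(y,3\eta)>2q$ and $\kappa_m(x,2\eta)\le q$, then $\kappa_m(x+y,\eta)>q$. So Lemma 7 gives
$$\limsup_n\Pi_n(\kappa_m(y,3\eta)>2q)\le4\delta\quad\text{for every }m.$$
Let $\mathcal C$ be the event that two different $Y_{n,i}$ have increments larger than $3\eta$ in absolute value on the same $I\in\mathcal I_m$. By independence,
$$P(\mathcal C)\le\Pi_n(\kappa_m(y,3\eta)>2q)+2q\,\Pi_n(\|y\|>\eta)\max_{I\in\mathcal I_m}\Pi_n(|y(I)|>3\eta).$$
By (4), $\operatorname{Lim}P(\mathcal C)\le4\delta$. Hence $\operatorname{Lim}P(\mathcal C)=0$.

**Step 5: sufficiency of (C).** By (C), $\operatorname{Lim}P(\sup_iw_\tau(Y_{n,i},m)>\eta)=0$. Suppose neither this event nor $\mathcal C$ occurs. By (2), on each $I\in\mathcal I_m$ all the $Y_{n,i}$ but at most one have oscillation at most $5\eta$. By (1), $w_\tau(\Lambda_n,m)\le5\eta N_n$.

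Since $N_n$ is tight and $\eta$ is arbitrary, $\operatorname{Lim}P(w_\tau(\Lambda_n,m)>\varepsilon)=0$. Together with (1) and (7), this gives
$$\operatorname{Lim}P(w_\tau(Z_n,m)>3\varepsilon)\le4\rho_\ell/\varepsilon .$$
Let $\ell\to\infty$ and apply Lemma 6. ∎

## 4. Proof of Theorem 1

By Potter's bounds there are $C\ge1$ and $\theta\in(0,\frac12]$ with
$$B_k\le C(k/n)^\theta B_n,\qquad1\le k\le n.\tag8$$

**Hypothesis (H1).** By stationarity it suffices to show that $Z_n(t_n)\to0$ in probability when $t_n=k_n/n\to0$, with integers $k_n\ge1$. The variables $Z_k(1)$ are tight, so (8) gives $Z_n(t_n)=\beta_n+o_P(1)$ with deterministic $\beta_n$. By stationarity, $Z_n(u+t_n)-Z_n(u)=\beta_n+o_P(1)$ for each $u\le\frac12$.

Put $\phi_n(u)=E\arctan Z_n(u)$. Suppose $\beta_n\to\beta\in(0,\infty]$ along a subsequence. Then $\phi_n(u+t_n)-\phi_n(u)$ has a strictly positive limit for each $u\le\frac12$. But its integral over $[0,\frac12]$ is at most $\pi t_n\to0$, contradicting dominated convergence. Negative limits are excluded in the same way, so $\beta_n\to0$.

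**Truncated second moments.** Consider first a linear process. By tightness, there is $u_0>0$ such that $|Ee^{\mathrm iuZ_k(1)}|^2\ge\frac12$ for $|u|\le u_0$ and all $k$. Hence
$$\sum_iE\big[1-\cos\big(uf_{k,i}(1)(\xi-\xi')\big)\big]\le\log2 .$$
Averaging over $u\in[0,u_0]$ bounds $\sum_iE\psi(f_{k,i}(1)(\xi-\xi'))$ uniformly in $k$. Moreover,
$$\psi(x)+E\psi(x\xi)\le C_\xi\,E\psi(x(\xi-\xi'))\qquad(x\in\mathbb R).$$
Indeed, the first term is bounded using $P(|\xi-\xi'|>\delta)\ge\delta$ for some $\delta>0$. The second is then bounded using $P(|\xi-\operatorname{med}\xi|>s)\le2P(|\xi-\xi'|>s)$. With (8), we obtain
$$\sup_{n,t}\int\psi(y(t))\,d\nu_n<\infty\tag9$$
and $\sup_{n,t}\sum_i\psi(f_{n,i}(t))<\infty$.

For an infinitely divisible sequence, the same averaging in the Lévy–Khintchine formula gives (9). It also bounds the Gaussian variances of the $Z_k(1)$.

**Hypothesis (H2) for linear processes.** We have $\|f_{n,i+1}-f_{n,i}\|\le2\sup_j|c_j|/B_n\to0$. So if $|f_{n,i}(t)|\ge\eta$ for one index $i$, then $|f_{n,i'}(t)|\ge\eta/2$ for a number of indices $i'$ that tends to infinity with $n$. This contradicts the bound on $\sum_i\psi(f_{n,i}(t))$. Therefore
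$$\sup_i\|f_{n,i}\|\to0.\tag{10}$$

**Either necessary condition implies (H3).** Assume (B) or (C). Then, for some $x$,
$$\sup_k\nu_k(\|y\|>x)<\infty.\tag{11}$$
Each term is finite by (9). The upper limit is finite by (B), or by (C), (2) and (9).

Let $I=[a,b]$ with $|I|\ge1/(2n)$, and put $k=\lfloor nb\rfloor-\lfloor na\rfloor\le3n|I|$. If $k=0$, there is nothing to prove. Otherwise $B_k/B_n\le3C|I|^\theta$ by (8), and shift invariance gives
$$\nu_n\big(\operatorname{osc}_Iy>2xB_k/B_n\big)\le\nu_k(\|y\|>x),$$
$$\int\psi\big(y(I)B_n/B_k\big)\,d\nu_n=\int\psi(y(1))\,d\nu_k .$$
By (9) and (11), $\nu_n$ satisfies (H3). Proposition 9 with $Y_{n,i}=\xi_if_{n,i}$ proves the theorem for linear processes.

**Infinitely divisible sequences.** Write $Z_n$, in law, as a sum of $N$ i.i.d. terms $Y_{n,i}$. For fixed $n$, as $N\to\infty$, the following facts are standard (see [Sa, §8]):

- $Y_{n,1}\to0$ in probability;
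- $\int\phi\,d\Pi_n\to\int\phi\,d\nu_n$ for bounded continuous $\phi$ vanishing near $0$;
- $\int\psi(y(I)/u)\,d\Pi_n\to v_{n,I}/u^2+\int\psi(y(I)/u)\,d\nu_n$, where $v_{n,I}$ is the Gaussian variance of $Z_n(I)$.

By the Gaussian variance bound and (8), $v_{n,I}=O(|I|^{2\theta})$ for $|I|\ge1/(2n)$.

Let $F$ range over the finitely many continuous functionals $\|\cdot\|$, $w_\tau(\cdot,m)$ with $m\le n$, and $\operatorname{osc}_I$ with $I$ as in (H3). Choose $N=N(n)$ so large that (H2) holds, that the third convergence holds within $1$ for these $I$ and $u=|I|^\theta$, and that for all $\varepsilon\ge1/n$,
$$\Pi_n(F>2\varepsilon)\le\nu_n(F>\varepsilon)+\tfrac1n,\qquad\nu_n(F>2\varepsilon)\le\Pi_n(F>\varepsilon)+\tfrac1n .$$
Then each of (B) and (C) holds for $\Pi_n$ exactly when it holds for $\nu_n$, and (H3) passes from $\nu_n$ to $\Pi_n$. Proposition 9 applies again. ∎

## 5. Proof of Theorem 2

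Convergence of the f.d.d. is known under these hypotheses [DMP, Theorems 3.1 and 3.2]. By (10), $\delta_n=\sup_iF_{n,i}/\sigma_n\to0$.

**Part 1.** For fixed $t$,
$$\sum_iP(|\xi f_{n,i}(t)|>\varepsilon)\le C\varepsilon^{-2}E\big[\xi^2;|\xi|>\varepsilon/\delta_n\big]\to0 .$$
By (2) and $w_U(x,m)\le2\|x\|$, condition (C) for $U$ is therefore equivalent to the stated condition.

**Part 2.** If $c_j\ne0$, then $F_{n,i}\ge|c_j|/2$ for at least $n$ indices $i$. This proves necessity.

For sufficiency, let $2^{r-1}<n\le2^r$. Decompose each $[0,k]$ into dyadic blocks of distinct lengths. Since $H<1/2$, this gives
$$\Big(\sum_iF_{n,i}^2\Big)^{1/2}\le\sum_{s=0}^r2^{(r-s)/2}\sigma_{2^s}\le C\sqrt n .$$
A given sum of $p$ consecutive coefficients has absolute value at most $2F_{n,i}$ for at least $n-p$ indices $i$. Letting $n\to\infty$ shows that it is at most $2C$. So $F_{n,i}\le2C$ for all $n$ and $i$, and
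$$\sum_iP(|\xi|F_{n,i}>\varepsilon\sigma_n)\le\frac{C^2n}{\varepsilon^2\sigma_n^2}\ \sup_{x\ge\varepsilon\sigma_n/(2C)}x^2P(|\xi|>x).$$
For such $x$, let $k$ be the largest integer with $\sigma_k\le x$. Then $k/n$ is bounded below, and uniformly in $x$,
$$x^2P(|\xi|>x)\le\sigma_{k+1}^2P(|\xi|>\sigma_k)=o(\sigma_k^2/k)=o(\sigma_n^2/n).$$
The last step holds because $\sigma_k^2/k$ is regularly varying of negative index.

**Part 3.** If the supremum is finite, the sum in part 1 equals
$$E\,\#\{i:F_{n,i}>\varepsilon\sigma_n/|\xi|\}\le C\varepsilon^{-2}E\big[\xi^2;|\xi|>\varepsilon/\delta_n\big]\to0 .$$
Otherwise, choose $n_k,\lambda_k$ such that $N_k=\#\{i:F_{n_k,i}>\lambda_k\sigma_{n_k}\}$ satisfies $\lambda_k^2N_k\ge2^k$. Each sequence $(F_{n,i})_i$ is square summable, so $n_k\to\infty$. Since $\lambda_k\le\delta_{n_k}$, we may assume $\lambda_k\le1$.

Let $\zeta$ be symmetric, with mass $1/N_k$ placed on $\{\pm1/\lambda_k\}$ for each $k\ge1$ and the remaining mass at $0$. Then $0<E\zeta^2\le1$. For $\xi=\zeta/\|\zeta\|_2$, the sum in part 1 with $\varepsilon=1$ is at least $1$ at each $n_k$. ∎

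## 6. Proof of Theorem 3

Put $\Phi(u)=P(|u\xi|>1)$. Then $\Phi(2u)\le C\Phi(u)$ and $n\Phi(u/a_n)\to|u|^\alpha$. Under our assumptions, $\sum_ie_{n,i}\xi_i\to0$ in probability if and only if $\sum_i\Phi(e_{n,i})\to0$ [BJL, Appendix].

Here $a_nf_{n,i}(t)=g_{\lfloor nt\rfloor-i}-g_{-i}$, which depends on $g$ in the window $[-i,n-i]$. Call $i$ *near* if $|i|\le2n$, and *far* otherwise. We claim that (T) is equivalent to
$$\sum_{i\text{ far}}\Phi(\|f_{n,i}\|)\to0.\tag{12}$$
A far window is covered by two adjacent blocks $[kn,(k+1)n]$ with $k\ne0,-1$, and each block is used at most $2n$ times. So (T) implies (12).

Conversely, for $|k|\ge5$, the $k$-th block lies in the $n$ windows $[l,l+2n]$ with $(k-1)n<l\le kn$. These windows are far at size $2n$, so (12) controls these terms of (T). For the remaining $k\ne0,-1$ we have $o_{n,k}\to0$. This proves the claim.

The sequence $r_j=g_j-A\mathbf 1\{j\ge0\}$ tends to $0$ at $\pm\infty$. Hence
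$$\sum_{i\text{ near}}\xi_if_{n,i}(t)-AL_n(t)=a_n^{-1}\sum_{i\text{ near}}(r_{\lfloor nt\rfloor-i}-r_{-i})\xi_i\to0$$
in probability. So (12) implies f.d.d. convergence to $AL$.

Conversely, suppose $Z_n\Rightarrow AL$ in $\tau$. The near and far sums are independent, and the characteristic function of $AL(t)$ has no zeros. So the far sum tends to $0$ in probability, that is, $\sum_{\text{far}}\Phi(f_{n,i}(t))\to0$ for each $t$. Together with (C) and (2), this gives (12).

It remains to evaluate (C) under (12), when only near indices matter. Let $d$ be the value of $d_\tau$ for the whole sequence $(g_j)_{-\infty\le j\le\infty}$, whose end values are $0$ and $A$.

Fix $m$. The $O(\sqrt n)$ indices within $\sqrt n$ of some $kn/m$, $0\le k\le m$, contribute $o(1)$. Uniformly over the other near indices, $a_nw_\tau(f_{n,i},m)$ tends to $d$ if $0<i<n$ and to $0$ otherwise. The sum in (C) therefore tends to $(d/\varepsilon)^\alpha$. The table expresses the condition $d=0$. ∎

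**Example.** Let $\xi$ be symmetric $\alpha$-stable with $1<\alpha<2$. Let $g_j=0$ for $j<0$, and
$$g_j=1-\sum_{k\ge3}k^{-1/\alpha}\big(1-2^{-k}|j-2^{2^k}|\big)_+\qquad(j\ge0).$$
Then $0\le g\le1$, and $\sum|c_j|^\beta<\infty$ for every $\beta>1$. For $p\le n$,
$$\sum_l|r_{l+p}-r_l|^\alpha\le C\sum_kk^{-1}2^k\min(1,n2^{-k})^\alpha=o(n),$$
so the f.d.d. converge to those of $L$. But the sum in (T) is at least a constant times $\sum\{1/k:2^{k+1}\le n\le2^{2^k}\}$, which tends to infinity. So the $M_2$ theorem of [BK] fails just beyond absolute summability.

## 7. Proof of Theorem 4

Put $G_n=\max_{j\le n}|g_j|=n^{o(1)}$. We apply Section 3 to $Y_{n,i}(t)=\xi_ig_{\lfloor nt\rfloor-i}/B_n$, $1\le i\le n$. We take $B_n=g_na_n$ in part 1 and $B_n=a_n$ in part 2. Since $G_n/B_n\to0$, (H2) holds.

**Hypothesis (H1).** If $n^{-1}\sum_{i\le n}e_{n,i}^2\to0$, then $a_n^{-1}\sum_{i\le n}e_{n,i}(\xi_i-\mu_n)\to0$ in probability. To see this, replace $\xi_i$ by $\xi_i\mathbf 1\{|\xi_i|\le Ma_n\}$. This changes the sum with probability at most $M^{-\alpha}+o(1)$. After the replacement, $(\xi_i-\mu_n)/a_n$ has mean and variance $O(1/n)$, and Chebyshev's inequality applies.

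By Karamata's theorem, $n^{-1}\sum_{j\le n}(g_j/g_n-1)^2\to0$. So in part 1, $Z_n(t_n)-L_n(t_n)\to0$ in probability for every sequence $t_n$. In part 2, $Z_n(t_n)\to0$. Thus (H1) holds with $Z=L$ and $Z=0$, respectively.

**Hypothesis (H3) when $G_na_n=O(B_n)$.** We use only the bound
$$|g_{j+1}-g_j|\le CG_n/j,\qquad1\le j<n.\tag{13}$$
Let $I=[a,b]$ with $|I|\ge1/(2n)$. If $\lfloor na\rfloor-i>n|I|^{1/2}$, then (13) gives $\operatorname{osc}_IY_{n,i}\le C|I|^{1/2}|\xi_i|/a_n$. At most $6n|I|^{1/2}$ other indices have nonzero oscillation, and it is at most $C|\xi_i|/a_n$. Since $\psi(\lambda x)\le\lambda^2\psi(x)$ for $\lambda\ge1$,
$$\sum_iE\psi\big(\operatorname{osc}_IY_{n,i}/|I|^{1/4}\big)\le Cn\,E\psi(\xi/a_n)=O(1).$$
This gives (H3) with $\theta=1/4$.

**Part 1.** Let $d_n=d_{M_1}(g,[-1,n])$ and $\Delta_n=\max_{-1\le i\le j\le n}(g_i-g_j)$. Comparing $g$ with its running maximum gives $d_n\le\Delta_n$. The triples $(-1,i,j)$ and $(-1,j,n)$ give $g_i\le\max(0,g_j)+d_n$ and $g_j\ge-d_n$. So $\Delta_n\le2d_n$.

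Fix $m$ and $\delta>0$. Call $i$ exceptional if $0\le\lfloor kn/m\rfloor-i<\delta n$ for some $k$. There are at most $m(\delta n+1)$ such indices. Since $g_j/g_n\to1$ uniformly for $\delta n\le j\le n$, (1) gives, uniformly over the other indices,
$$w_{M_1}(Y_{n,i},m)=\big(d_n/g_n+o(1)\big)\,|\xi_i|/a_n .$$
If $d_n/g_n\not\to0$, take $\delta=1/(2m)$ to see that (C) fails.

If $d_n=o(g_n)$, then $G_n\sim g_n$, so (H3) holds. The exceptional indices contribute $O(m\delta)$ to (C) and the others contribute $o(1)$. Letting $\delta\to0$ proves (C). Proposition 9 concludes.

**Part 2.** Here $G=\max_j|g_j|$ is finite, so (H3) holds, and (5) holds for every $\ell$. The points $(i/n,\xi_i/a_n)$ retained in $\Lambda_n$ converge in law to the jumps of $L$ with $G|x_p|>u_\ell/4$. These are finitely many and occur at distinct times.

Since $g_j\to0$, the responses to these shocks do not interact in the limit. So $\sum_k\delta_{(k/n,\Lambda_n(k/n))}$ converges to the claimed limit restricted to these jumps. Also $\Lambda_n(t)\to0$, and hence $R_n(t)\to0$, in probability for each fixed $t$. By (7) and (2),
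$$\lim_{\ell\to\infty}\limsup_nP(\|R_n\|>\eta)=0 .$$
Let $\phi$ be a continuous test function of compact support, vanishing for $|x|\le2\eta_0$, with modulus of continuity $\omega$. On $\{\|R_n\|\le\eta\le\eta_0\}$, replacing $\Lambda_n$ by $Z_n$ changes $\sum_k\phi(k/n,\Lambda_n(k/n))$ by at most
$$\omega(\eta)\,\#\{k:|\Lambda_n(k/n)|\ge\eta_0\}.$$
For every $\ell$, the limit in law of this count is at most $\#\{(p,j):|g_jx_p|\ge\eta_0\}<\infty$. Let $n\to\infty$, then $\ell\to\infty$, then $\eta\to0$. ∎

**Remark (heavy traffic).** Let $1<\alpha<2$ and $E\xi=\mu_n=0$. Let $g_n>0$ ultimately, with $g_{n+1}/g_n=1+(\gamma-1+o(1))/n$ and $\gamma>1$. Then (13) holds and $G_n\sim g_n$. Inequality (6) with $\ell=0$, Jensen's inequality and Karamata's theorem give
$$E\max_{k\le n}|T_k|\le g_na_n\big(\rho_0+2E\|\Lambda_n\|\big)=O(g_na_n).$$
Apply Markov's inequality on the ranges $2^jMn<k\le2^{j+1}Mn$. For $0<\beta<1-1/\alpha$, this gives
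$$\limsup_nP\Big(T_k>\frac{a_n}n\sum_{j<k}g_j\text{ for some }k>Mn\Big)=O(M^{-\beta}).$$
This is the estimate to which [BM2, §3] reduces its heavy-traffic theorem. The second-order assumptions made there on $g$ and on the tails are therefore unnecessary.

## 8. Proof of Theorem 5

Only sufficiency needs proof. Let $\nu$ be the image of $c_\alpha|x|^{-1-\alpha}dx\,\mu(ds)$ under $(x,s)\mapsto(xf_t(s))_{t\in Q}$, with the usual normalizing constant $c_\alpha$. On $Q$, realize $Z$ as the limit in probability, as $\varepsilon\to0$, of the sum of the points of norm greater than $\varepsilon$ of a Poisson process with intensity $\nu$. By hypothesis, $\nu(\|y\|>\varepsilon)<\infty$ for every $\varepsilon>0$.

Finite-dimensional Lévy measures are determined by the law of $Z$. So self-similarity and stationarity of increments give, for every dyadic interval $I$,
$$\nu\big(\operatorname{osc}_Iy>|I|^H\big)=\nu\big(\operatorname{osc}_{[0,1]}y>1\big)<\infty,$$
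$$\int\psi\big(y(I)/|I|^H\big)\,d\nu=\int\psi(y(1))\,d\nu<\infty .$$
Put $u_j=2^{-jH}$. Write $Z=\Lambda^\ell+R^\ell$, where $\Lambda^\ell$ is the finite sum of the points of norm greater than $u_\ell/2$. Apply Proposition 8 to the points with norm in $(\varepsilon,u_\ell/2]$. Letting $\varepsilon\to0$ and then $r\to\infty$ gives
$$E\max_{I\in\mathcal D_\ell}\operatorname{osc}_IR^\ell\le C(\ell+1)2^{-\ell H}.$$
This is summable in $\ell$. So almost surely $Z$ is the uniform limit on $Q$ of $\Lambda^\ell$ plus the polygonal interpolation of $R^\ell$ at the points $k2^{-\ell}$.

These approximations inherit boundedness, continuity or the càdlàg property from the kernel, and each property is preserved under uniform limits. Since $Z$ is stochastically continuous, extension from $Q$ gives the required version. ∎
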